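\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\pw}{\textup{pw}}
\newcommand{\cpw}{\textup{cpw}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sn}{\textup{\texttt{s}}}
\newcommand{\csn}{\textup{\texttt{cs}}}
\newcommand{\mcsn}{\textup{\texttt{mcs}}}
\newcommand{\MFS}{\textup{\texttt{MFS}}}

\begin{document}

\title{Connected Pathwidth by Median-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Dereniowski's theorem that $\cpw(G)\leq 2\cdot\pw(G)+1$ for every connected graph $G$, where $\pw$ and $\cpw$ denote pathwidth and connected pathwidth. The proof runs an ordinary graph search that always expands the median vertex of its frontier, and it checks one invariant. It yields the slightly better bound $\cpw(G)\leq 2\cdot\pw(G)$ and keeps the original running time: a path decomposition of width $k$ with $d$ bags is turned into a connected one of width at most $2k$ in time $O(dk^2)$.

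Any vertex can be prescribed to lie in the first bag, and under this requirement $2k$ is optimal for every $k$. For graph searching it follows that $2\sn(G)+2$ searchers can clear $G$ in a monotone and connected way from any homebase, where $\sn(G)$ is the search number.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A path decomposition, introduced by Robertson and Seymour~\cite{RS83}, sweeps a graph by a sequence of vertex sets called bags. The pathwidth $\pw(G)$ measures how small the bags can be kept. If the swept part of the graph must be connected at all times, then the corresponding parameter is the connected pathwidth $\cpw(G)$. (Formal definitions are in Section~\ref{sec:definitions}.)

The connectivity requirement comes from graph searching. In \emph{edge searching} all edges of $G$ start out contaminated. A move places a searcher on a vertex, removes a searcher, or slides a searcher along an edge. Sliding clears the edge, but a clear edge is recontaminated as soon as a path free of searchers joins it to a contaminated one. The \emph{search number} $\sn(G)$ is the least number of searchers that can clear all edges. It satisfies $\pw(G)\leq\sn(G)\leq\pw(G)+2$~\cite{EST94,Kinnersley92}. A strategy is \emph{monotone} if it avoids recontamination, and \emph{connected} if the clear edges always form a connected subgraph. Its starting vertex is the \emph{homebase}. We write $\csn(G)$ and $\mcsn(G)$ for the numbers of searchers needed by connected and by monotone connected strategies. These two numbers may differ~\cite{YDA09}.

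\subsection{Related work}

Barri\`ere et al.~\cite{BFFFNST12,BFST03} showed that on trees connectivity costs at most a factor of $2$ in the number of searchers, and that this factor is asymptotically attained. For $n$-vertex graphs, Fomin, Fraigniaud and Thilikos~\cite{FFT04} obtained a factor of $O(\log n)$. Dereniowski~\cite{Der12} settled the general case by proving $\cpw(G)\leq 2\cdot\pw(G)+1$ and $\mcsn(G)\leq 2\sn(G)+3$. His algorithm takes a path decomposition of width $k$ with $d$ bags and, in time $O(dk^2)$, produces a connected one of width at most $2k+1$ with at most $kd$ bags. A variant of it handles a prescribed homebase. Later work gave exact algorithms for connected pathwidth~\cite{DOR19,KPT20} and showed how connectivity affects the search for a lazy fugitive~\cite{APT21}. We know of no proof of Dereniowski's theorem other than the original one.

That proof grows a connected set in a weighted layered graph, and divides the border of the set into a left and a right part. The growth proceeds in phases, which are governed by maximal `branches' and their `bottlenecks'. The analysis shows, through several case distinctions, that three conditions defining a `nested' set are restored at the end of each phase.

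\subsection{This work}

We replace the phases by one rule: \emph{expand a median vertex of the frontier}. Branches, bottlenecks, weights and the division of the border are then unnecessary. The width bound follows from a single inequality that holds after every step (Lemma~\ref{lem:invariant}) and a count of one bag (Lemma~\ref{lem:size}). The proof relies on no outside result. It gives all the guarantees listed above, with $2k$ in place of $2k+1$, and a prescribed homebase needs no separate treatment.

Two ideas are taken from~\cite{Der12}. One is to grow a connected set in a layered graph with one layer per bag. The other is to charge border vertices to the already explored part of a layer: our invariant is a relative of conditions (i) and (ii) on nested sets there, and the median rule may be seen as a step-by-step form of the preference given there to the heavier border. Lemma~\ref{lem:correct} combines two standard facts, which we reprove. The frontiers of a vertex ordering form a path decomposition (cf.~\cite{Kinnersley92}), and connected path decompositions survive edge contractions (cf.~\cite{APT21,KPT20}). What is new is the median rule and its analysis.

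\section{Preliminaries and basic definitions}
\label{sec:definitions}

Graphs are finite and simple, and $N_H(x)$ is the set of neighbors of $x$ in a graph $H$. Throughout, $G$ is a connected graph. A set of vertices is called connected if it induces a connected subgraph.

\begin{defn}
A sequence $\cP=(X_1,\ldots,X_d)$ of subsets of $V(G)$, called \emph{bags}, is a \emph{path decomposition} of $G$ if
\begin{itemize}
\item[$\circ$] for each vertex $v$, the indices $i$ with $v\in X_i$ form a non-empty interval, and
\item[$\circ$] the two ends of each edge lie in a common bag.
\end{itemize}
Its \emph{width} is $\max_i|X_i|-1$. It is \emph{connected} if $X_1\cup\cdots\cup X_i$ is connected for every $i$. The least width of a path decomposition of $G$ is $\pw(G)$, and the least width of a connected one is $\cpw(G)$.
\end{defn}

We put $X_i=\emptyset$ for $i\notin\{1,\ldots,d\}$ and
\[\mu(\cP)=\max_i\,(|X_i|+|X_{i+1}|).\]

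\begin{defn}
The \emph{layered graph} $H$ of $G$ and $\cP$ has a vertex $(v,i)$ whenever $v\in X_i$. We call it a \emph{copy} of $v$ at \emph{level} $i$, and write $\pi(v,i)=v$. The edges of $H$ are the following:
\begin{itemize}
\item[$\circ$] $(v,i)$ is joined to $(v,i+1)$ whenever both exist;
\item[$\circ$] for each edge $\{u,v\}$ of $G$ we fix one $i$ with $u,v\in X_i$, and join $(u,i)$ to $(v,i)$.
\end{itemize}
\end{defn}

The copies of each vertex form a path, and contracting these paths gives back $G$. Hence $H$ is connected. Level $i$ has exactly $|X_i|$ vertices. We also record the following consequence of the definition.

\begin{observation} \label{obs:neighbors}
The only possible neighbors of $(v,t)$ outside level $t$ are $(v,t-1)$ and $(v,t+1)$. \qed
\end{observation}

\section{The algorithm}
\label{sec:algorithm}

The algorithm searches $H$. It keeps the set $C$ of expanded vertices and the \emph{frontier} $F$, which consists of the vertices that have been discovered but not yet expanded. Each iteration outputs one bag.

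\bigskip
\noindent\begin{minipage}{\linewidth}
\hrule\smallskip
\noindent\textbf{Algorithm} $\MFS$ (\emph{Median-First Search})
\smallskip\hrule\smallskip
\noindent\textbf{Input:} A connected graph $G$, a path decomposition $\cP$ of $G$, and a vertex $h\in V(G)$.\\
\textbf{Output:} A connected path decomposition of $G$ whose first bag contains $h$.
\begin{tabbing}
\quad\=\quad\=\kill
\textbf{begin}\\
\>Build the layered graph $H$. Set $C:=\emptyset$ and $F:=\{x_0\}$, where $x_0$ is any copy of $h$.\\
\>\textbf{while} $F\neq\emptyset$ \textbf{do}\\
\>\>List $F$ by non-decreasing level, and let $x$ be entry number $\lceil |F|/2\rceil$.\\
\>\>$B:=F\cup(N_H(x)\setminus C)$. Output the bag $\pi(B)$.\\
\>\>$C:=C\cup\{x\}$ and $F:=B\setminus\{x\}$.\\
\>\textbf{end while}\\
\textbf{end algorithm} $\MFS$.
\end{tabbing}
\hrule
\end{minipage}
\bigskip

Correctness does not depend on how $x$ is selected from $F$.

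\begin{lemma} \label{lem:correct}
$\MFS$ stops after $|V(H)|$ iterations and outputs a connected path decomposition of $G$ with $h$ in the first bag.
\end{lemma}
\begin{proof}
Between iterations, $C$ and $F$ are disjoint and all neighbors of vertices of $C$ lie in $C\cup F$. As $H$ is connected, each of its vertices is therefore expanded exactly once. Let $B_j$ be the set $B$ in iteration $j$. A vertex $y$ of $H$ belongs to $B_j$ from its discovery until its expansion, so $J(y)=\{j\colon y\in B_j\}$ is a non-empty interval. If $y$ and $z$ are adjacent, then $J(y)$ meets $J(z)$, since both vertices are in $B$ when the first of them is expanded.

For $v\in V(G)$, the set $\{j\colon v\in\pi(B_j)\}$ is the union of the intervals $J(y)$ over the copies $y$ of $v$. The intervals of consecutive copies meet, so this union is an interval. The ends of any edge of $G$ have adjacent copies, so they share a bag. Finally, $B_1\cup\cdots\cup B_j$ is connected and contains $x_0$, because every other vertex is discovered from a neighbor discovered before it. Since $\pi$ maps adjacent vertices to equal or adjacent ones, $\pi(B_1)\cup\cdots\cup\pi(B_j)$ is connected and contains $h$.
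\end{proof}

\section{The approximation guarantee}
\label{sec:bound}

For every integer $i$, let
\begin{itemize}
\item[$\circ$] $c_i$ be the number of vertices of $C$ at level $i$,
\item[$\circ$] $\ell_i$ be the number of vertices of $F$ at levels less than $i$,
\item[$\circ$] $r_i$ be the number of vertices of $F$ at levels greater than $i$.
\end{itemize}
Informally, we show that the expanded vertices of each level pay for the smaller of the two parts of the frontier lying to its left and to its right. Expanding the median keeps this true, because every other level sees the change on its larger side.

\begin{lemma} \label{lem:invariant}
At the beginning of each iteration,
\begin{equation} \label{eq:invariant}
\min\{\ell_i,r_i\}\leq c_i\quad\textup{for all }i.
\end{equation}
Moreover, if the vertex $x$ selected in this iteration is at level $t$, then at that moment
\begin{equation} \label{eq:sides}
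\ell_i\leq c_i\ \textup{ for }i<t,\qquad\qquad r_i\leq c_i\ \textup{ for }i>t.
\end{equation}
\end{lemma}
\begin{proof}
Initially $|F|=1$, so (\ref{eq:invariant}) holds. Suppose that it holds at the beginning of some iteration. Since $x$ is a median, at least half of $F$ lies at levels $\leq t$, and at least half lies at levels $\geq t$. Thus $r_i\leq\ell_i$ for $i>t$, and $\ell_i\leq r_i$ for $i<t$. Together with (\ref{eq:invariant}) this gives (\ref{eq:sides}).

The iteration moves $x$ from $F$ to $C$ and adds some neighbors of $x$ to $F$. By Observation~\ref{obs:neighbors}, these lie at levels $t-1$, $t$ and $t+1$. So neither side of any inequality in (\ref{eq:sides}) changes, and (\ref{eq:invariant}) remains true for $i\neq t$. By the same observation, each of $\ell_t$ and $r_t$ grows by at most one, while $c_t$ grows by exactly one. Hence (\ref{eq:invariant}) also remains true for $i=t$.
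\end{proof}

\begin{lemma} \label{lem:size}
In each iteration, $|\pi(B)|\leq\mu(\cP)$ and $|B|\leq\mu(\cP)+2$.
\end{lemma}
\begin{proof}
Let $x=(v,t)$, and take all counts at the beginning of the iteration. Level $i$ has $|X_i|-c_i$ vertices outside $C$, and both $F$ and $B$ avoid $C$. By (\ref{eq:sides}),
\[r_t\leq r_{t+1}+|X_{t+1}|-c_{t+1}\leq|X_{t+1}|,\qquad\textup{and symmetrically}\qquad \ell_t\leq|X_{t-1}|.\]
Let $B'$ consist of $F$ and the vertices of $B$ at level $t$. By (\ref{eq:invariant}),
\[|B'|\leq\ell_t+r_t+|X_t|-c_t\leq|X_t|+\max\{\ell_t,r_t\}\leq\mu(\cP).\]
By Observation~\ref{obs:neighbors}, $B\setminus B'\subseteq\{(v,t-1),(v,t+1)\}$. As $(v,t)\in B'$, we get $\pi(B)=\pi(B')$, and both bounds follow.
\end{proof}

If $\cP$ has width $k$, then $\mu(\cP)\leq 2k+2$. So Lemmas~\ref{lem:correct} and~\ref{lem:size} already prove Dereniowski's inequality $\cpw(G)\leq 2\cdot\pw(G)+1$. It remains to save one more unit and to do the algorithmic bookkeeping.

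\begin{theorem} \label{thm:algorithm}
Let $G$ be a connected graph with at least two vertices, let $h\in V(G)$, and let a path decomposition of $G$ of width $k$ with $d$ bags be given. In time $O(dk^2)$ one can compute a connected path decomposition $\cC=(Z_1,\ldots,Z_m)$ of $G$ of width at most $2k$ such that $h\in Z_1$ and $m\leq kd$.
\end{theorem}
\begin{proof}
\emph{Width.} Delete each bag that equals its predecessor. Then insert between every two consecutive bags their intersection, which has at most $k$ vertices. The result is a path decomposition $\cP$ with fewer than $2d$ bags and with $\mu(\cP)\leq 2k+1$. By Lemmas~\ref{lem:correct} and~\ref{lem:size}, $\MFS$ turns $\cP$ into a connected path decomposition of width at most $2k$ with $h$ in the first bag.

\emph{Number of bags.} Discard each output bag that introduces no new vertex. Such a bag is contained in its predecessor, so we still have a connected path decomposition. If the first bag is now $\{h\}$, discard it too; the second bag contains $h$, because $h$ has a neighbor. In the resulting decomposition $\cC$ the first bag has at least two vertices and every later bag introduces a vertex. Thus $m\leq|V(G)|-1$. A spanning tree of $G$ has at most $k$ edges inside each of the $d$ given bags, and each of its edges is inside one of them. Hence $|V(G)|-1\leq kd$.

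\emph{Running time.} The graph $G$ has at most $d\binom{k+1}{2}$ edges, so $H$ has $O(dk)$ vertices and $O(dk^2)$ edges. To build $H$ in time $O(dk^2)$, find for each vertex $v$ the index $f(v)$ of its first bag in $\cP$, store the copies of $v$ in an array, and put each edge $\{u,v\}$ at level $\max\{f(u),f(v)\}$. Keep $F$ as a list sorted by level, and record membership in $C$, in $F$ and in the bags by marks on the vertices. By Lemma~\ref{lem:size}, $|B|=O(k)$. The newly discovered vertices lie in only three levels, so one pass merges them into the list. Apart from scanning the edges at $x$, an iteration therefore takes time $O(k)$, and there are $O(dk)$ iterations. The preparation of $\cP$ and the discarding of bags take time linear in the total size of the bags involved, which is $O(dk^2)$.
\end{proof}

Applying Theorem~\ref{thm:algorithm} to a decomposition of minimum width, and noting that both parameters are $0$ for a one-vertex graph, we obtain the main inequality.

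\begin{theorem} \label{thm:bound}
Every connected graph $G$ satisfies $\cpw(G)\leq 2\cdot\pw(G)$. \qed
\end{theorem}

\section{Applications in graph searching}
\label{sec:searching}

The vertex $h$ in Theorem~\ref{thm:algorithm} can serve as a homebase. The conversion of a decomposition into a strategy is standard, and we include it for completeness.

\begin{theorem} \label{thm:search}
For every connected graph $G$ and every $h\in V(G)$ there is a monotone connected search strategy with homebase $h$ that uses at most $2\cdot\pw(G)+2$ searchers. In particular, $\csn(G)\leq\mcsn(G)\leq 2\sn(G)+2$.
\end{theorem}
\begin{proof}
We may assume that $k=\pw(G)\geq 1$. Take $\cC$ from Theorem~\ref{thm:algorithm}. Since $\cC$ is connected, the vertices can be listed as $v_1=h,v_2,\ldots,v_n$, in order of their first bags, so that each $v_p$ with $p>1$ has an earlier neighbor. Place a searcher on $h$ as a guard. For $p=2,\ldots,n$ do the following. Place a new searcher on an earlier neighbor of $v_p$, slide it to $v_p$, and leave it there as a guard. Use one spare searcher to clear the remaining edges between $v_p$ and earlier vertices. Then remove the guards from all vertices with no contaminated incident edge. This strategy is monotone and connected.

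Let $Z_j$ be the first bag containing $v_p$. An earlier vertex that is guarded during step $p$ occurs in a bag of index at most $j$. It also has a neighbor $v_q$ with $q\geq p$, so it occurs in a bag of index at least $j$. Thus all guarded vertices lie in $Z_j$, and at most $|Z_j|+1\leq 2k+2$ searchers are used. The last claim follows from $\pw(G)\leq\sn(G)$~\cite{EST94,Kinnersley92}.
\end{proof}

When the homebase is prescribed, the width in Theorem~\ref{thm:algorithm} cannot be lowered.

\begin{theorem} \label{thm:tight}
For every $k\geq 1$ there are a connected graph $G$ of pathwidth $k$ and a vertex $h$ such that every connected path decomposition $(Z_1,\ldots,Z_m)$ of $G$ with $h\in Z_1$ has width at least $2k$.
\end{theorem}
\begin{proof}
Let the vertices of $G$ be the integers from $-2k^2$ to $2k^2$, let two of them be adjacent when they differ by at most $k$, and let $h=0$. The sets of $k+1$ consecutive vertices are cliques and form a path decomposition, so $\pw(G)=k$.

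Let $j$ be the least index with $|Z_1\cup\cdots\cup Z_j|\geq 2k+1$, and let $U=Z_1\cup\cdots\cup Z_{j-1}$. Then $|U|\leq 2k$, and $U$ is either empty or a connected set containing $0$. So each $u\in U$ satisfies $|u|\leq(2k-1)k$ and has $2k$ neighbors. One of these lies outside $U$. Hence $u$ occurs in a bag of index at least $j$, and so $u\in Z_j$. It follows that $U\subseteq Z_j$, and therefore $|Z_j|\geq 2k+1$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

\begin{itemize}
\item[$\circ$] Dereniowski's theorem, including its running time, its bound on the number of bags and the free choice of a homebase, follows from a graph search with the median rule and the invariant $\min\{\ell_i,r_i\}\leq c_i$.
\item[$\circ$] The same argument gives $\cpw(G)\leq 2\cdot\pw(G)$ and $\mcsn(G)\leq 2\sn(G)+2$.
\item[$\circ$] Width $2k$ is optimal when a vertex of the first bag is prescribed. Theorem~\ref{thm:tight} does not decide whether the additive term can be lowered further when that vertex may be chosen freely.
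\end{itemize}

\end{document}
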